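\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Definition}{\refstepcounter{Theorem}\medskip\noindent{\bf Definition \theTheorem}\ }{\medskip}
\newenvironment{Proof}{\noindent{\bf Proof\ }}{\hfill$\Box$\medskip}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}\def\Aff{{\mathbb A}}
\def\OO{{\cal O}}\def\B{{\cal B}}\def\E{{\cal E}}
\def\Fin{{\rm Fin}}\def\Frac{{\rm Frac}}\def\td{{\rm td}}
\def\rcl{{\rm rcl}}\def\st{{\rm st}}
\def\bar{\overline}

\title{Normal Integer Parts of Real Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A subring $I$ of an ordered field $K$ is an {\em integer part} of $K$ if:

i) $I$ is discretely ordered, i.e., it has no element strictly between 0 and 1;

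ii) for each $x\in K$ there is $a\in I$ with $a\le x<a+1$.

\medskip
Shepherdson \cite{sh} proved that a discretely ordered ring satisfies open induction exactly when it is an integer part of the real closure of its fraction field. By a theorem of Mourgues and Ressayre \cite{mr}, such rings are plentiful.

\begin{Theorem}[Mourgues--Ressayre]\label{mr}
Every real closed field has an integer part.
\end{Theorem}

Open induction does not prove that $\sqrt2$ is irrational. The usual remedy is to require the ring to be {\em normal}, i.e., integrally closed in its fraction field. An integer part with $\sqrt2$ in its fraction field is not normal. This is the case for Shepherdson's model, and for all the non-archimedean rings produced by the proof of Theorem \ref{mr}.

S.~Kuhlmann has asked whether every real closed field has a {\em normal} integer part. (See \cite{bkk} for background.) Some fields are known to have one. Macintyre and Marker \cite{mm} built normal models of open induction by extending a method of Wilkie \cite{w}. The closest earlier result is due to Berarducci and Otero \cite{bo}. Their recursive normal model is an integer part of the real closure of $k(t)$, where $t$ is infinite and $k\subset\R$ is countable of infinite transcendence degree. D'Aquino, Knight and Starchenko \cite{dks} showed that a countable recursively saturated real closed field even has an integer part satisfying Peano arithmetic. Obstacles to an uncountable version of their theorem are given in \cite{mss}.

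We show that the answer to the question is no, and we locate the boundary in a natural family of fields. We write $F^\rcl$ for the real closure of $F$ and $\td(F)$ for its transcendence degree over $\Q$.

\begin{Definition}
For a real closed field $k\subseteq\R$, let $K_0(k)=k$ and let $K_{n+1}(k)=K_n(k)(t_{n+1})^\rcl$, where $t_{n+1}>K_n(k)$.
\end{Definition}

\begin{Theorem}\label{main}
Let $k\subseteq\R$ be real closed and let $n\ge1$. Then $K_n(k)$ has a normal integer part if and only if

i) $\td(k)$ is infinite, or

ii) $n=1$ and $\td(k)\ge1$.

\noindent In particular, $\Q(t)^\rcl$, with $t$ infinite, has no normal integer part.
\end{Theorem}

\begin{Corollary}\label{degrees}
Let $d$ be finite. There is a nonstandard normal model of open induction of transcendence degree $d$ if and only if $d\ge2$.
\end{Corollary}

We know of no earlier nonstandard normal model of finite transcendence degree. We do not attempt to classify all real closed fields that have normal integer parts.

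One of our lemmas relies on a cut argument that Dolich, Knight, Lange and Marker \cite{dklm} use to represent Scott sets in real closed fields. They adjoin one element at a time and control it through its cut over a small subfield. If the field built so far omits that cut, then by o-minimality any formula true of the new element holds on an interval with endpoints in the small subfield. The size of the field built so far plays no role.

In Section 2 we use this to adjoin the elements of an integer part one at a time. Each step uses up a transcendental real. When there are only finitely many independent ones, the new elements must eventually be algebraic, and the issue is whether a one-step extension lemma still holds. Section 3 shows that over curves the genus prevents this. Section 4 proves such a lemma over surfaces. Theorem \ref{main} is the combination of Theorems \ref{large}, \ref{negative} and \ref{surface}.

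\medskip
We first record two simple facts. A convex subring of a real closed field $K$ is a henselian valuation ring with divisible value group and real closed residue field. (See \cite{ep} for valuation theory.) The smallest one is the ring $\Fin$ of finite elements. Its residue map is the standard part map $\st:\Fin\to\R$, and we call the image {\em the residue field of $K$}. The convex hull of $K_i(k)$ in $K_n(k)$ has residue field $K_i(k)$. This follows from the Abhyankar inequality, since $t_{i+1},\dots,t_n$ have rationally independent values.

\begin{Lemma}\label{basic}
Let $V$ be a proper convex subring of a real closed field $K$.

i) If $R$ is a subring with $R+V=K$, then $\Frac(R)$ and $K$ have the same value group and residue field with respect to $V$.

ii) If $I$ is an integer part of $K$, then the residue map sends $I\cap V$ isomorphically onto an integer part of the residue field of $V$.
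\end{Lemma}

\begin{Proof}
i) If $x\notin V$, $r\in R$ and $x-r\in V$, then $r/x$ has residue 1. Every nonzero element of $K$ is a quotient of two elements outside $V$.

ii) Nonzero elements of $I$ have absolute value at least 1, and the residue map preserves $\le$. So the map is injective on $I\cap V$ and its image is discretely ordered. If $x\in V$ and $a\le x<a+1$, then $a\in V$.
\end{Proof}

By i) and the Abhyankar inequality, when $\td(k)$ is finite every integer part of $K_1(k)$ has transcendence degree $\td(k)+1$. A nonstandard model of open induction has positive transcendence degree, and if the degree is 1 it is an integer part of $K_1(\Q^\rcl)$. Thus Corollary \ref{degrees} follows from Theorem \ref{main}.

It is convenient to build an algebra over a field first, and to cut its constants down to $\Z$ afterwards, as in Shepherdson's model.

\begin{Lemma}\label{constants}
Let $L\subseteq\Fin$ be a field in which $\Q$ is algebraically closed. Let $R\subseteq K$ be a normal $L$-algebra with $R\cap\Fin=L$ and $R+\Fin=K$. If $\phi:R\to L$ is an $L$-algebra homomorphism, then $I=\phi^{-1}(\Z)$ is a normal integer part of $K$.
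\end{Lemma}

\begin{Proof}
We have $I\cap\Fin=\Z$, so $I$ is discretely ordered. If $r\in R$, then $r-\phi(r)\in I$. Hence $I+\Fin=K$, and $I$ is an integer part. If $x\in\Frac(I)$ is integral over $I$, then $x\in R$ and $\phi(x)\in L$ is integral over $\Z$. So $\phi(x)\in\Z$.
\end{Proof}

\section{Large Residue Fields}

Berarducci and Otero \cite{bo} keep their ring normal by perturbing its generators by independent transcendental reals. Combined with the cut argument of \cite[Lemma 2.2]{dklm}, this works for an arbitrary value group and for uncountable fields.

\begin{Theorem}\label{large}
Let $K$ be a real closed field with residue field $k$. If $\td(k)$ is infinite and $|K|=|k|$, then $K$ has a normal integer part.
\end{Theorem}

The theorem comes from iterating the next lemma. The last step of its proof goes back to Wilkie \cite{w}.

\begin{Lemma}\label{cut}
Let $R\subseteq K$ be a $\Q$-algebra with $R\cap\Fin=\Q$, and let $y\in K\setminus(R+\Fin)$. Let $F$ be the real closure of $\Frac(R)(y)$ in $K$. Suppose $c\in\Fin$ has irrational standard part and the cut of $c$ over $\Q$ is omitted in $F$. Then $y+c$ is transcendental over $F$, and $R[y+c]\cap\Fin=\Q$.
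\end{Lemma}

\begin{Proof}
The first claim holds because $c\notin F$. Suppose $g=\sum_{i\le n}a_iW^i\in R[W]$ has degree $n\ge1$ and $|g(y+c)|<m$, where $m\in\Z$. By o-minimality, the formula $|g(y+x)|<m$ holds on an interval around $c$ with endpoints in $F$. Neither endpoint realizes the cut of $c$, so the interval contains infinitely many rationals. By Lagrange interpolation, all coefficients of $g(y+W)$ are finite. The leading coefficient is $a_n$, so $a_n\in\Q$. The next one is $na_ny+a_{n-1}$, so $y\in R+\Fin$, a contradiction.
\end{Proof}

To prove Theorem \ref{large}, let $\kappa=|K|=\td(k)$ and list $K$ as $(y_\alpha:\alpha<\kappa)$. We build a chain of rings $R_\alpha$ with $R_\alpha\cap\Fin=\Q$, starting from $\Q$ and taking unions at limits. If $y_\alpha\in R_\alpha+\Fin$, let $R_{\alpha+1}=R_\alpha$. Otherwise let $F=\Frac(R_\alpha)(y_\alpha)^\rcl$. Then $\td(F)<\kappa$, so some $c\in\Fin$ has standard part outside the residue field of $F$. Let $R_{\alpha+1}=R_\alpha[y_\alpha+c]$.

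The union $R$ is a polynomial ring over $\Q$. It is therefore normal and has a homomorphism to $\Q$, and Lemma \ref{constants} applies. \hfill$\Box$

\begin{Corollary}
For every Scott set $S$, some $S$-saturated real closed field has a normal integer part.
\end{Corollary}

\begin{Proof}
There is an $S$-saturated real closed field by \cite[Theorem 2.1]{dklm}, and by L\"owenheim--Skolem we may take it to have size $|S|$. Its residue field consists of the reals computable in members of $S$, and so has size $|S|$. Its transcendence degree is infinite, because a Scott set has no greatest Turing degree.
\end{Proof}

\section{Curves}

In Shepherdson's model \cite{sh} every real algebraic number is a quotient of two integers. For the fields excluded by Theorem \ref{main}, no other choice of integer part can avoid this.

\begin{Theorem}\label{negative}
Suppose that $n=1$ and $k=\Q^\rcl$, or that $n\ge2$ and $\td(k)$ is finite. If $I$ is an integer part of $K_n(k)$, then $\Frac(I)$ contains $\Q^\rcl$. In particular, $I$ is not normal.
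\end{Theorem}

Both cases rest on the following lemma. The facts about function fields that we use are in \cite{stich}. The argument for Claim 1 is a form of Runge's method.

\begin{Lemma}\label{curve}
Let $V$ be a proper convex subring of a real closed field $K$. Let $L\subseteq V$ be a field over which $K$ has transcendence degree 1. Suppose $R\subseteq K$ is an $L$-algebra with $R\cap V=L$ and $R+V=K$. Then the algebraic closure of $L$ in $F=\Frac(R)$ is real closed.
\end{Lemma}

\begin{Proof}
Let $L'$ be the algebraic closure of $L$ in $F$, and let $R'$ be the integral closure of $R$ in $F$. Clearly $L'\subseteq R'\cap V$. Conversely, let $f\in R'\cap V$. Then $f$ lies in the normalization $A'$ of a finitely generated $L$-subalgebra $A$ of $R$. Since $A$ has Krull dimension at most 1, the $L$-space $A'/A$ is finite dimensional. As $L[f]\cap A\subseteq R\cap V=L$, the space $L[f]$ is finite dimensional, and $f\in L'$. So we may replace $L,R$ by $L',R'$. From now on $R$ is normal and $L$ is algebraically closed in $F$.

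Let $E$ and $E'$ range over the fields other than $L$ that are generated over $L$ by finitely many elements of $R$. These are function fields in one variable with constant field $L$, and $F$ is their directed union. The ring $V\cap E$ defines a place $P_E$ of $E$.

\medskip\noindent{\bf Claim 1:} $R\cap E$ is the ring of functions with no pole other than $P_E$.

The ring $R\cap E$ is integrally closed in $E$, so it is an intersection of valuation rings. Thus it consists of the functions whose poles lie in a certain set $\Pi$ of places. Since $R\cap E\not\subseteq V$, we have $P_E\in\Pi$. If $\Pi$ contained another place, Riemann--Roch would give a nonconstant function with a pole only there. That function would lie in $R\cap V=L$, which is absurd.

\medskip
It follows that if $E\subseteq E'$, then $P_{E'}$ is the only place above $P_E$. Indeed, any place above $P_E$ is a pole of a nonconstant element of $R\cap E$.

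\medskip\noindent{\bf Claim 2:} $E$ has genus 0.

Given $y\in E$, choose $r\in R$ with $y-r\in V$, and let $E'=E(r)$. Let $\tau$ be the trace from $E'$ to $E$ divided by $[E':E]$. Then $\tau(r)$ has no pole other than $P_E$. Since $P_{E'}$ is the only place above $P_E$, we also have $\tau(y-r)\in V$. As $y=\tau(r)+\tau(y-r)$, every principal part at $P_E$ is that of a function with no other pole. Hence $\ell(mP_E)=1+m\deg P_E$ for all $m\ge0$. By Riemann--Roch the genus is 0.

\medskip
Let $k'$ be the residue field of $V$, which is algebraic over $L$. Suppose $[k':L]\ge4$, possibly infinite. By Lemma \ref{basic}, $F$ has residue field $k'$ and divisible value group. So we can choose $E$ with $\deg P_E\ge4$, and then $E'\supseteq E$ in which $P_E$ has ramification index $e\ge2$. If $f$ is the residue degree, then $[E':E]=ef$. Both fields have genus 0, so the Hurwitz formula gives
$$-2\ \ge\ -2ef+(e-1)f\deg P_E\ \ge\ 2f(e-2)\ \ge\ 0,$$
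a contradiction. Thus $k'(\sqrt{-1})$ is an algebraically closed finite extension of the ordered field $L$. By the Artin--Schreier theorem, $L$ is real closed.
\end{Proof}

We now prove Theorem \ref{negative}.

\medskip\noindent{\bf Case 1:} $n=1$ and $k=\Q^\rcl$.

Since $I\cap\Fin=\Z$, Lemma \ref{curve} applies with $V=\Fin$, $L=\Q$ and $R=\Q I$.

\medskip\noindent{\bf Case 2:} $n\ge2$ and $\td(k)$ is finite.

By Lemma \ref{basic} ii), a subring of $I$ is isomorphic to an integer part of $K_2(k)$. So we may assume $n=2$. Let $V$ be the convex hull of $K_1(k)$ and let $L=\Frac(I\cap V)$. Nonzero elements of $I\cap V$ are units of $V$, so $L\subseteq V$. As $I\cap V$ is isomorphic to an integer part of $K_1(k)$, we have $\td(L)=\td(k)+1$. Thus $K_2(k)$ has transcendence degree 1 over $L$.

Let $R=\{a/b:a\in I,\ 0\ne b\in I\cap V\}$. If such a fraction lies in $V$, then so does its numerator. Hence $R\cap V=L$, and Lemma \ref{curve} shows that $\Frac(I)$ has a real closed subfield. \hfill$\Box$

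\medskip
By Lemma \ref{basic} ii), the conclusion holds for any real closed field that has one of these fields as the residue field of a convex subring. Adjoining a long sequence of ever larger elements, we obtain real closed fields with no normal integer part in every infinite cardinality.

\section{Surfaces}

One transcendental residue is enough to remove the obstruction.

\begin{Theorem}\label{surface}
If $\td(k)$ is finite and positive, then $K=K_1(k)$ has a normal integer part.
\end{Theorem}

Let $\alpha_1,\dots,\alpha_d$ be a transcendence basis of $k$, and let $L=\Q(\alpha_1,\dots,\alpha_{d-1})$. Then $K$ is countable and has transcendence degree 2 over $L$. We will build a ring as in Lemma \ref{constants} from rings of functions on surfaces over $L$. A function will be allowed to have poles along the curve that defines the valuation, and along other curves that cannot by themselves carry the poles of a nonconstant function.

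Varieties, including curves, are integral and defined over $L$. A {\em general} member of a linear system is any $L$-rational member in a suitable dense Zariski open set. We use resolution of singularities and standard facts on nef and ample divisors, for which see \cite{laz}.

A finite family $\B$ of curves on a smooth projective surface is {\em negative} if its intersection matrix is negative definite. We write $|\B|$ for its union. An $\R$-divisor supported on $\B$ is {\em anti-ample} if it has negative intersection with each member of $\B$. Since distinct curves meet nonnegatively, linear algebra gives two familiar facts.
\begin{itemize}
\item $\B$ is negative if and only if it supports an anti-ample divisor with all coefficients positive.
\item If $\B$ is negative, then a divisor supported on $\B$ that meets each member nonpositively is effective. If it is anti-ample, all its coefficients are positive.
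\end{itemize}

\begin{Lemma}\label{pullback}
Let $Y$ be a projective surface. Let $\Xi$ be an effective $\Q$-Cartier $\Q$-divisor on $Y$, possibly zero, with $\Xi\cdot C<0$ for every curve $C$ in its support. Let $f:X'\to Y$ be a surjective morphism from a smooth projective surface. Then the curves that $f$ maps either to a point or into the support of $\Xi$ form a negative family.
\end{Lemma}

\begin{Proof}
The curves mapped to points form a negative family, by the Hodge index theorem. Let $\Gamma$ be anti-ample for that family. For small $\epsilon>0$, the divisor $f^*\Xi+\epsilon\Gamma$ has positive coefficients and is anti-ample for the whole family.
\end{Proof}

\begin{Lemma}\label{lefschetz}
Let $X$ be a smooth projective geometrically integral surface with $H^1(X,\OO_X)=0$. Suppose a linear system on a normal projective variety birational to $X\times\PP^1$ defines a generically finite map. Then the moving part of a general member is geometrically integral, and its smooth projective models have $H^1(\OO)=0$.
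\end{Lemma}

\begin{Proof}
Pass to a smooth model $P$ on which the moving part of the system has no base points. By birational invariance, $H^1(P,\OO_P)=0$. A general member $Y$ is smooth, nef and big. By Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{laz}, $H^i(P,\OO_P(-Y))=0$ for $i\le2$. Hence $H^0(Y,\OO_Y)=L$ and $H^1(Y,\OO_Y)=0$.
\end{Proof}

\begin{Definition}
A {\em stage} consists of:

i) a smooth projective geometrically integral surface $X$ with $H^1(X,\OO_X)=0$, whose function field $E$ is embedded in $K$ over $L$;

ii) a curve $D$ on $X$ whose local ring $\OO_{X,D}$ is $E\cap\Fin$;

iii) a negative family $\B$ of curves on $X$ with $D\notin\B$;

iv) an $L$-rational point $p$ of $U=X\setminus(D\cup|\B|)$.

\noindent The ring of the stage is $R=\OO_X(U)$. A second stage, written with primes, {\em extends} the first if $E\subseteq E'$ and the inclusion comes from a morphism $X'\to X$ sending $U'$ into $U$ and $p'$ to $p$.
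\end{Definition}

The ring $R$ is integrally closed in $E$, and $R\cap\Fin=L$. To see the latter, let $f\in R\cap\Fin$ be nonzero. Its polar divisor is supported on $\B$. This divisor is linearly equivalent to the zero divisor of $f$ and has no component in common with it, so it has nonnegative self-intersection. It is therefore zero, and $f\in L$.

There is a first stage. Take $\PP^2$ with affine coordinates $t_1$ and $\alpha_dt_1$, let $D$ be the line at infinity, let $\B$ be empty and let $p$ be the origin. We extend it repeatedly using the next two lemmas.

\begin{Lemma}\label{field step}
Given a stage and $y\in K$, there is an extension with $y\in E'+\Fin$.
\end{Lemma}

\begin{Proof}
Let $v$ be the valuation with ring $\Fin$, and let $E^h\subseteq K$ be the henselization of $E$. On any finite extension of $E$ in $K$ the valuation is discrete, so such a field is dense in its henselization. It suffices to arrange that $y\in(E')^h$. Let $g$ be the minimal polynomial of $y$ over $E^h$. We may assume its degree $n$ is at least 2. By Krasner's lemma, every monic polynomial of degree $n$ close enough to $g$ is irreducible over $E^h$ and has a root generating $E^h(y)$.

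As $p\notin D$, there is $u\in\OO_{X,p}$ with $u(p)=1$ and $v(u)>0$. If $a,b\in\OO_{X,p}$, $b\ne0$ and $b(p)=0$, then the functions $a/(b+u^m)$ are regular at $p$ and converge to $a/b$. Adding a constant multiple of $u^m$ changes the value at $p$ as we please. So there are monic $g_0\in\OO_{X,p}[W]$, arbitrarily close to $g$, whose value at $p$ is $W^n-W$.

Let $x_1,x_2$ be local parameters at $p$. For $\lambda\in L^3$ put
$$g_\lambda=g_0+u^mx_1(\lambda_0+\lambda_1x_1+\lambda_2x_2).$$
Since $v$ is trivial on $L$, we can fix $g_0$ and $m$ so that Krasner's lemma applies to every $g_\lambda$. The $g_\lambda$ span a linear system on $X\times\PP^1$ that defines a generically finite map. Choose $\lambda$ general. Let $w$ be a root of $g_\lambda$ with $E^h(w)=E^h(y)$, and let $E'=E(w)$. This is the function field of the moving part of the corresponding member, so Lemma \ref{lefschetz} applies to it.

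Consider the normalization of $X$ in $E'$. It has only one curve over $D$, because $g_\lambda$ is irreducible over $E^h$. It has a smooth rational point $p'$ over $p$, because 0 is a simple root of $W^n-W$. Let $X'$ be a resolution that leaves the smooth locus unchanged. Let $D'$ be the curve dominating $D$, and let $\B'$ consist of the other curves in the preimage of $D\cup|\B|$. By Lemma \ref{pullback}, $\B'$ is negative.
\end{Proof}

The second lemma replaces Lemma \ref{cut}. Again we adjoin $y+c$ with $c$ finite. We first treat $c$ as a variable, which gives a threefold, and then make it algebraic by passing to a suitable hypersurface.

\begin{Lemma}\label{ring step}
Given a stage and $y\in E$, there is an extension with $y\in R'+\Fin$.
\end{Lemma}

\begin{Proof}
We may assume $y\notin R+\Fin$. By Lemma \ref{pullback}, we may blow up points outside $U$ and add the exceptional curves to $\B$. So we may also assume that $|\B|$ has simple normal crossings, and that every polar curve of $y$ outside $\B\cup\{D\}$ is disjoint from $D$.

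\medskip\noindent{\bf Step 1:} We find a critical divisor on $\B$.

Say that an effective $\R$-divisor $\Theta$ supported on $\B$ {\em carries $y$} if there are a finite cover of $X$ by nonempty open sets $V_i$, and elements $e_i\in E$, such that:

i) $e_i$ is regular on $V_i\cap U$;

ii) $e_i-y\in\Fin$ whenever $V_i$ meets $D$;

iii) $e_i-e_j$ is a section of $\OO_X(\lfloor\Theta\rfloor)$ on $V_i\cap V_j$.

\noindent Subtracting from each $e_i$ a section of $\OO_X(\lfloor\Theta\rfloor)$ on $V_i$ preserves these conditions.

Every sufficiently large $\Theta$ carries $y$. Take $e_1=0$ on $X\setminus D$, and $e_2=y$ on the complement of the polar curves of $y$ outside $\B\cup\{D\}$. On the other hand, 0 does not carry $y$. If it did, then since $H^1(X,\OO_X)=0$ we could make all the $e_i$ equal, and their common value would be an element of $R$ at finite distance from $y$. In particular $\B\ne\emptyset$.

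Choose an anti-ample $\Theta_0$ whose coefficients are linearly independent over $\Q$. There is a least $\lambda>0$ such that $\lambda\Theta_0$ carries $y$. Exactly one coefficient of $\lambda\Theta_0$ is an integer, say that of $B_0$. Move the other coefficients slightly to make them rational. We obtain an anti-ample $\Q$-divisor $\Theta$, with an integer coefficient at $B_0$, such that $\Theta$ carries $y$ and $\lfloor\Theta\rfloor-B_0$ does not.

Fix $V_i$ and $e_i$ witnessing that $\Theta$ carries $y$. Let $\eta\in H^1(X,\OO_X(\lfloor\Theta\rfloor))$ be the class of the cocycle $(e_i-e_j)$. It does not come from $H^1(X,\OO_X(\lfloor\Theta\rfloor-B_0))$. Therefore its restriction
$$\eta_0\in H^1\bigl(B_0,\OO_X(\lfloor\Theta\rfloor)|_{B_0}\bigr)$$
is nonzero.

\medskip\noindent{\bf Step 2:} We build a $\PP^1$-bundle.

Choose $r\ge1$ with $r\Theta$ integral. After refining the cover, $r\Theta$ has an equation on each $V_i$. Let $\bar E$ be a finite Galois extension of $E$, with group $G$, containing an $r$th root $\gamma_i$ of each of these equations. This field is auxiliary and need not embed in $K$. Let $f:\bar X\to X$ be the normalization of $X$ in $\bar E$. The $\gamma_i$ define the Cartier divisor $\bar\Theta=f^*\Theta$.

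Let $W$ be a variable. The functions $\gamma_i(e_i-e_j)$ are regular over $V_i\cap V_j$. So there is a rank two bundle $\E\subset\bar E(W)$ on $\bar X$ with basis $1,\gamma_i(W-e_i)$ over $V_i$. It is stable under $G$. Taking the coefficient of $W$ gives an exact sequence
$$0\to\OO_{\bar X}\to\E\to\OO_{\bar X}(-\bar\Theta)\to0.$$
Let $\bar P={\rm Proj}\,{\rm Sym}\,\E$, and let $\pi:\bar P\to X$ be the projection. The section 1 of $\OO_{\bar P}(1)$ vanishes on a divisor $\Sigma\cong\bar X$, on which $W=\infty$. The restriction of $\OO_{\bar P}(\Sigma)$ to $\Sigma$ is $\OO_{\bar X}(-\bar\Theta)$.

\medskip\noindent{\bf Claim:} $\Sigma$ is nef on $\pi^{-1}(B)$ for each $B\in\B$, and ample on $\pi^{-1}(B_0)$.

Let $C$ be the normalization of a curve of $\bar X$ over $B$. As $\Theta$ is anti-ample, the pullback $\E_C$ is an extension of a line bundle of positive degree by $\OO_C$. So it is nef.

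Suppose $B=B_0$, and let $h:C\to B_0$ be the induced map. The divisor $\Delta=\Theta-\lfloor\Theta\rfloor$ does not contain $B_0$. Because the crossings are normal, $\Delta|_{B_0}$ has coefficients in $[0,1)$. Hence a local function on $C$ with poles bounded by $h^*(\Delta|_{B_0})$ has regular trace. The trace divided by $\deg h$ is therefore a left inverse to the inclusion
$$\OO_X(\lfloor\Theta\rfloor)|_{B_0}\longrightarrow h_*\bigl(\OO_{\bar X}(\bar\Theta)|_C\bigr),$$
and this inclusion is injective on $H^1$. Up to sign, the image of $\eta_0$ is the extension class of $\E_C$. So the extension does not split, even over the algebraic closure of the constant field of $C$.

A quotient line bundle of $\E_C$ of degree at most 0 would receive a nonzero map from $\OO_C$. That map would be an isomorphism and would split the extension. Thus every nonzero quotient bundle of $\E_C$ has positive degree. On a smooth projective curve in characteristic 0 this implies ampleness, by a theorem of Hartshorne \cite{h}. The claim follows.

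\medskip\noindent{\bf Step 3:} We choose the class of the hypersurface.

Let $\Theta'$ be the $\Q$-divisor on $\B$ with $\Theta'\cdot B_0=-1$ and $\Theta'\cdot B=0$ for the other $B\in\B$. It is effective and nonzero. By the claim, for a small rational $\mu>0$ the divisor $\Sigma+\mu\pi^*\Theta'$ is nef on $\pi^{-1}(|\B|)$. We take $\mu$ so small that $\Omega=\Theta-\mu\Theta'$ is anti-ample.

Let $A$ be ample on $X$. Let $\Theta_A$ be the effective $\Q$-divisor on $\B$ for which $H=A+\Theta_A$ is orthogonal to $\B$. Choose an integer $s>0$ such that $\Sigma+\pi^*(\mu\Theta'+sA)$ is ample, and put
$$N=\Sigma+\pi^*(\mu\Theta'+sH).$$
Then $N$ is nef. For curves not contained in $\pi^{-1}(|\B|)$ this holds because $\Theta_A$ is effective. For the other curves it holds because $\pi^*H$ has degree 0 on them.

For a rational $\delta>0$ let
$$\Xi=\Sigma+(1+\delta)\pi^*\Omega.$$
This divisor is effective, with support $\Sigma\cup\pi^{-1}(|\B|)$. If $T$ is the ruled surface over a curve $\bar C\subset\bar X$ lying over a member of $\B$, then
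$$\Xi\cdot N\cdot T=\bigl(-\Theta+(1+\delta)\Omega+\mu\Theta'\bigr)\cdot f_*\bar C=\delta\,\Omega\cdot f_*\bar C<0.$$
For the remaining component of the support,
$$\Xi\cdot N\cdot\Sigma=|G|\,(\delta\Omega-\mu\Theta')\cdot(sH-\Omega)=|G|\,(\mu\,\Theta'\cdot\Omega-\delta\,\Omega^2).$$
Since $\Theta'\cdot\Omega<0$, we can fix $\delta$ so that this is negative too.

Let $P=\bar P/G$. This is a normal projective threefold over $X$ with function field $E(W)$. The invariant divisors $\Xi$ and $N$ descend to $\Q$-Cartier divisors on $P$, for which we keep the same names. Adding a small ample divisor to $N$, we obtain an ample $\Q$-divisor $N'$ such that
\begin{equation}\label{neg}
\Xi\cdot N'\cdot T<0\quad\hbox{for every component $T$ of $\Xi$.}
\end{equation}

\noindent{\bf Step 4:} We cut out the new surface.

Over $V_i\setminus|\B|$ the function $\gamma_i$ is a unit, so there $P$ is the product with $\PP^1$, with coordinate $W-e_i$. By i), over $U$ it is $U\times\PP^1$ with coordinate $W$. Let $p'$ be the point $(p,0)$. By ii), over $\OO_{X,D}$ it is the projective line with coordinate $Z=W-y$. Let $T_D$ be the closure of the preimage of $D\setminus|\B|$, an irreducible surface.

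Take twice a very ample multiple of $N'$, and let $\Lambda$ be the space of its sections vanishing at $p'$. This system embeds $P\setminus\{p'\}$, and a general member $Y$ is smooth at $p'$. Lemma \ref{lefschetz} applies to $Y$. By Bertini's theorem \cite[Theorem 3.3.1]{laz}, $Y$ meets $T_D$ and each component of $\Xi$ in an irreducible, generically reduced curve. (Apply the theorem to the geometric components, which are conjugate over $L$.) Also $Y\cap T_D$ is not contained in the locus $W=\infty$.

Over $\OO_{X,D}$, a section $\sigma\in\Lambda$ is given by a polynomial $g_\sigma\in\OO_{X,D}[Z]$ depending linearly on $\sigma$. By the previous paragraph, for general $\sigma$ its leading coefficient is a unit and its reduction is irreducible over the function field of $D$.

The standard part map embeds that function field in $\R$. So $Z=0$ and $Z=1$ give two distinct real points of $P\setminus\{p'\}$, which $\Lambda$ separates. Thus $\sigma\mapsto\st(g_\sigma(0))$ and $\sigma\mapsto\st(g_\sigma(1))$ extend to linearly independent functionals on $\Lambda\otimes_L\R$. They have opposite signs on a nonempty open set. As $L$ is dense in $\R$, we can choose a general $\sigma\in\Lambda$ in this set. Let $Y$ be its zero locus.

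Since $K$ is real closed, $g_\sigma$ has a root $c\in K$ with $0<c<1$. Sending $W$ to $y+c$ identifies the function field of $Y$ with $E'=E(c)\subseteq K$. The reduction of $g_\sigma$ is irreducible, so the valuation of $E$ has only one extension to $E'$.

Let $X'\to Y$ be a resolution that leaves the smooth locus unchanged. There is exactly one curve $D'$ on $X'$ dominating $D$, and its local ring is $E'\cap\Fin$. Let $\B'$ consist of the other curves lying over $T_D$ or over the support of $\Xi$. Each of them maps to a point of $Y$ or into the support of $\Xi|_Y$. By (\ref{neg}), $\Xi|_Y$ has negative degree on every curve in its support. Hence $\B'$ is negative, by Lemma \ref{pullback}.

Finally, $U'$ is the preimage of $U\times\Aff^1\subset P$. It contains $p'$, it maps into $U$, and $W$ is regular on it. So we have an extension of the given stage, and $y+c\in R'$.
\end{Proof}

We can now finish the proof of Theorem \ref{surface}. List $K$ as $y_0,y_1,\dots$. Using Lemmas \ref{field step} and \ref{ring step} in turn, build a chain of stages whose rings $R_0\subseteq R_1\subseteq\cdots$ satisfy $y_i\in R_{i+1}+\Fin$. Their union $R$ satisfies $R\cap\Fin=L$ and $R+\Fin=K$. It is normal, because each $R_i$ is integrally closed in the function field of its stage. Evaluation at the marked points gives an $L$-algebra homomorphism $R\to L$. Since $L$ is purely transcendental over $\Q$, Lemma \ref{constants} gives a normal integer part of $K$. \hfill$\Box$

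\end{document}
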